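\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isogeny descents and elements of order 163]{Isogeny Descents and Elements of Order 163 in Shafarevich-Tate Groups}
\author{Claude}
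\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be one of the sporadic isogeny degrees $11$, $17$, $19$, $37$, $43$, $67$, $163$. We construct an elliptic curve over $\Q$ and a cubic polynomial, each prime value of which gives a quadratic twist of rank one whose Shafarevich-Tate group contains $(\Z/\ell\Z)^2$. Bunyakovsky's conjecture for this one polynomial therefore gives infinitely many such twists. For $\ell\ge19$ the local factors in Cassels' formula are too small to produce these elements, and we make up the difference with a rational point. As an application we write down the polynomials for $\ell=19,43,67$ and $163$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $\ell$ be a prime. The Mordell-Weil, Selmer and Shafarevich-Tate groups of $E$ fit into an exact sequence
\[ 0\to E(\Q)/\ell E(\Q)\to\Sel^{(\ell)}(E)\to\Sha(E)[\ell]\to0\,.\]
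One expects that for every $\ell$ the last term is nonzero for infinitely many $E$, and even for a positive proportion of the quadratic twists of a given curve (see \cite{BKLS}).

For $\ell=2,3,5,7$ and $13$ it is known that $\Sha(E)[\ell]$ can be arbitrarily large \cite{Kramer,CasselsVI,Fisher,Matsuno}. These are the primes for which $X_0(\ell)$ has genus zero. Every prime can be reached by enlarging the base field \cite{Kloosterman} or the dimension \cite{SW}. Over $\Q$, individual curves with large primes dividing $\#\Sha(E)$ have been found by computing $L$-values \cite{DS}.

For odd $\ell$ the constructions just mentioned use an isogeny $\varphi:E\to E'$ with dual $\varphi'$. A formula of Cassels \cite{CasselsVIII} expresses
\[ m(\varphi)=\dim\Sel^{(\varphi)}(E)-\dim\Sel^{(\varphi')}(E')\]
as a sum of local terms, and one arranges for $m(\varphi)$ to exceed the rank. The same imbalance accounts for the elements of order $5$ and $7$ on which Creutz and Miller \cite{CM} perform their second descents.

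By Mazur's theorem \cite{Mazur}, the remaining prime degrees of isogenies over $\Q$ are $11,17,19,37,43,67$ and $163$. We call these primes \emph{sporadic}. For $\ell\ge19$ one always has $|m(\varphi)|\le1$ (Lemma \ref{bound}). This is accounted for by the parity of the rank, so the method gives nothing.

In this paper we get around this by using a rational point. We take a twist with $m(\varphi)\ge1$ and give it a point with nonzero class in the \emph{smaller} of the two Selmer groups. The larger group then has dimension at least $2$. If the rank is one, none of its nonzero elements comes from a point. We bound the rank by a $2$-descent, and obtain the following theorem.

\begin{Theorem}\label{Main}
Let an isogeny over $\Q$ of sporadic prime degree $\ell$ be given. There exist a quadratic twist $E$ of its domain or its codomain, and an irreducible cubic $g\in\Z[x]$ with positive leading coefficient and no fixed prime divisor, with the following property. If $n\ge0$ and $q=g(n)$ is prime, then the twist $E_{-q}$ satisfies
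\[\rank E_{-q}(\Q)=1,\qquad \Sha(E_{-q})[2]=0,\qquad (\Z/\ell\Z)^2\subset\Sha(E_{-q})\,.\]
\end{Theorem}

Bunyakovsky's conjecture asserts that every such polynomial takes infinitely many prime values. Together with the results for the genus zero primes, this gives the following.

\begin{Corollary}\label{Cor}
Assume Bunyakovsky's conjecture for cubic polynomials. For every prime $\ell$ which is the degree of an isogeny over $\Q$, infinitely many elliptic curves $E/\Q$ have an element of order $\ell$ in $\Sha(E)$.
\end{Corollary}

Table \ref{curves} makes this explicit in four cases. For example, suppose that $n\equiv-1\bmod326$ is large and that
\[ q=n^3-8697680\cdot163^2\,n-9873093538\cdot163^3 \]
is prime. Then the twist by $-326q$ of $y^2+y=x^3-2174420x+1234136692$ has $(\Z/163\Z)^2$ in its Shafarevich-Tate group.

These results fall short of the expectation above in two ways. They say nothing about primes which are not isogeny degrees. Moreover, although Theorem \ref{Main} is unconditional, we have not proved unconditionally that it applies to infinitely many $q$. Without a hypothesis on primes we obtain only a two-parameter family in which every curve has either $\Sha[\ell]\ne0$ or rank at least $3$ (Proposition \ref{dichotomy}). On the other hand, for $\ell\ge19$ we know of no earlier construction of an infinite family over $\Q$, even assuming Schinzel's hypothesis.

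The ingredients have appeared separately elsewhere. Twisting $y^2=f(x)$ by $f(t)$ to create a point is the method of Gouv\^ea and Mazur \cite{GM}. Mestre \cite{Mestre} used the preimages of such points under an isogeny to construct unramified extensions. Our $2$-descent follows Mazur and Rubin \cite{MR}. Prime values of polynomials are used to determine ranks by Koymans and Pagano \cite{KP} and by Zywina \cite{Zywina}, and to produce elements of $\Sha[3]$ by Groen and Top \cite{GT}.

\begin{Remark}
The curves in Theorem \ref{Main} have $2^\infty$-Selmer corank one. By the recent preprint \cite{OpenAI}, they therefore have analytic rank one and finite $\Sha$, and they satisfy the Birch and Swinnerton-Dyer formula. We do not use this in the proofs.
\end{Remark}

\begin{table}
\caption{Curves $A:y^2+y=x^3+ax+b$ of conductor $\ell^2$}\label{curves}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|r|r|r|c|c|l|}\hline
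$\ell$&$a$&$b$&$P_0$&$\delta$&$h(n)$\\\hline
19&$-38$&90&$(0,9)$&1&$4n^3-8\cdot19^3n-19^5$\\
43&$-860$&9707&$(17,0)$&2&$n^3+4a\ell^2n-2(4b+1)\ell^3$\\
67&$-7370$&243528&$(\frac{201}{4},-\frac{71}{8})$&2&$n^3+4a\ell^2n-2(4b+1)\ell^3$\\
163&$-2174420$&1234136692&$(850,68)$&2&$n^3+4a\ell^2n-2(4b+1)\ell^3$\\\hline
\end{tabular}
\end{table}

\subsection{Organization}
Section \ref{Ratio} studies $m(\varphi)$ and gives a criterion for $\Sha(E)[\varphi]$ to be nonzero. In Section \ref{Points} we construct twists with a suitable point, and in Section \ref{TwoDescent} we bound their rank. Section \ref{Examples} contains the proof of Theorem \ref{Main} and treats the curves in Table \ref{curves}.

\subsection{Notation}
From now on $\ell$ is a sporadic prime and $\varphi:E\to E'$ is an isogeny of degree $\ell$ over $\Q$. We use three consequences of the classification of rational torsion and isogenies \cite{Mazur,Kenku}. First, $E(\Q)[\ell]=0$. Second, $E(\Q)[2]=0$, since there is no cyclic isogeny of degree $2\ell$. Third, $j(E)<0$, so the discriminant of $E$ is negative. The same statements hold for $E'$ and for all quadratic twists.

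If $E$ is given by $y^2=f(x)$ and $d\in\Q^\times$, then $E_d$ is the curve $dy^2=f(x)$, and $\varphi_d:E_d\to E'_d$ is the twisted isogeny. The group $\Sel^{(\varphi)}(E)$ is the usual subgroup of $\HH^1(\Q,E[\varphi])$. It sits in the exact sequence
\begin{equation}\label{descent}
0\to E'(\Q)/\varphi E(\Q)\to\Sel^{(\varphi)}(E)\to\Sha(E)[\varphi]\to0\,.
\end{equation}
Dimensions are taken over $\F_\ell$ or $\F_2$ as appropriate.

\section{The Selmer ratio}\label{Ratio}

For a place $p\le\infty$ of $\Q$, put
\[ c_p(\varphi)=\frac{\#\bigl(E'(\Q_p)/\varphi E(\Q_p)\bigr)}{\#E(\Q_p)[\varphi]}\,.\]
This is a power of $\ell$, and it equals $1$ at primes $p\ne\ell$ of good reduction. Since there is no rational $\ell$-torsion, Cassels' formula \cite{CasselsVIII} reads
\begin{equation}\label{Cassels}
\ell^{m(\varphi)}=\prod_{p\le\infty}c_p(\varphi)\,.
\end{equation}
As $\ell$ is odd, $\varphi$ is surjective on real points. So $c_\infty(\varphi)=1/\ell$ if complex conjugation acts trivially on $E[\varphi]$, and $c_\infty(\varphi)=1$ otherwise. By definition $m(\varphi')=-m(\varphi)$.

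\begin{Lemma}\label{flip}
Let $S$ be a finite set of primes containing $2$, $\ell$ and the primes of bad reduction. There is $\varepsilon\in\{\pm1\}$ such that $m(\varphi_d)=m(\varphi)+\varepsilon$ for every $d<0$ which is a square in $\Q_p$ for all $p\in S$.
\end{Lemma}

\begin{proof}
We compare the factors in (\ref{Cassels}). Those at $p\in S$ do not change. Let $p\notin S$. If $\ord_p(d)$ is even, then $E_d$ has good reduction and $c_p(\varphi_d)=1$. If it is odd, then inertia acts nontrivially on both $E_d[\varphi_d]$ and its Cartier dual. Local duality and the Euler characteristic formula give $\HH^i(\Q_p,E_d[\varphi_d])=0$ for all $i$, so again $c_p(\varphi_d)=1$. Finally, twisting by $d<0$ changes the sign by which complex conjugation acts on the kernel. It therefore interchanges the two possible values of $c_\infty$.
\end{proof}

\begin{Lemma}\label{parity}
We have $m(\varphi)\equiv\dim\Sel^{(2)}(E)\bmod2$.
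\end{Lemma}

\begin{proof}
In the absence of rational $\ell$-torsion there is an exact sequence
\[0\to\Sel^{(\varphi)}(E)\to\Sel^{(\ell)}(E)\to\Sel^{(\varphi')}(E')\to\frac{\Sha(E')[\varphi']}{\varphi(\Sha(E)[\ell])}\to0\,.\]
Its last term has even dimension, because the Cassels pairing \cite{CasselsIV} induces a nondegenerate alternating form on it (see \cite[Section 2]{CM}). Hence $m(\varphi)\equiv\dim\Sel^{(\ell)}(E)\bmod2$.

For $p=2$ and $p=\ell$ we have $E(\Q)[p]=0$. The same pairing then shows that $\dim\Sel^{(p)}(E)$ has the parity of the corank of the $p^\infty$-Selmer group. By the $p$-parity theorem \cite[Theorem 1.4]{DD}, each of these coranks has the parity of the analytic rank.
\end{proof}

The next lemma explains why the local factors alone do not suffice. Its hypothesis holds whenever $\ell\ge19$.

\begin{Lemma}\label{bound}
Suppose $j(E)\in\Z$. Let $\omega$ and $\omega'$ be N\'eron differentials on $E$ and $E'$, and write $\varphi^*\omega'=\pm\ell^e\omega$ with $e\in\{0,1\}$. Then $m(\varphi)\in\{e-1,e\}$. Moreover, $m(\varphi_d)=m(\varphi)$ for every positive integer $d$ prime to $\ell$.
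\end{Lemma}

\begin{proof}
For finite $p$, the number $c_p(\varphi)$ is $|\ell^e|_p^{-1}$ times the ratio of the Tamagawa numbers of $E'$ and $E$ at $p$ \cite[Lemma 3.8]{Schaefer}. The reduction is potentially good, so these Tamagawa numbers are at most $4$. Their ratio is a power of $\ell$, and so it equals $1$. Thus $\ell^{m(\varphi)}=\ell^ec_\infty(\varphi)$. Twisting by $d$ as in the statement changes neither $e$ nor $c_\infty$.
\end{proof}

We now take the rational points into account.

\begin{Proposition}\label{key}
Suppose $m(\varphi)\ge1$ and $E(\Q)\ne\varphi'E'(\Q)$. Then
\[\rank E(\Q)+\dim\Sha(E)[\varphi]\ge3\,.\]
If in addition $\dim\Sel^{(2)}(E)\le1$, then $E$ has rank one, $\Sha(E)[2]=0$ and $(\Z/\ell\Z)^2\subset\Sha(E)$.
\end{Proposition}

\begin{proof}
Put $\alpha=\dim E'(\Q)/\varphi E(\Q)$ and $\beta=\dim E(\Q)/\varphi'E'(\Q)$, so that $\beta\ge1$. Since $\varphi'\varphi=\ell$ and both isogenies are injective on rational points, the rank is $\alpha+\beta$. The sequence (\ref{descent}) for $\varphi$ and for $\varphi'$ gives
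\[m(\varphi)=\alpha+\dim\Sha(E)[\varphi]-\beta-\dim\Sha(E')[\varphi']\,.\]
It follows that
\[\rank E(\Q)+\dim\Sha(E)[\varphi]=m(\varphi)+2\beta+\dim\Sha(E')[\varphi']\ge3\,.\]
For the second statement, note that $1\le\rank E(\Q)\le\dim\Sel^{(2)}(E)\le1$.
\end{proof}

\section{Twists with a point}\label{Points}

We first normalize $\varphi$. An elliptic curve over $\Q$ with no rational point of order $2$ has a quadratic twist with trivial $2$-Selmer group \cite[Theorem 1.5]{MR}. After twisting we may therefore assume that $\Sel^{(2)}(E)=0$. As $\varphi$ has odd degree, $\Sel^{(2)}(E')=0$ as well.

Choose models $y^2=f(x)$ and $y^2=f_1(x)$ for $E$ and $E'$, with $f$ and $f_1$ monic cubics in $\Z[x]$. Let $S$ consist of $2$, $3$, $\ell$ and the primes dividing either discriminant. By Lemma \ref{parity}, $m(\varphi)$ is even. By Lemma \ref{flip}, $m(\varphi_d)$ takes a single odd value on the negative $d$ which are squares at all $p\in S$. Interchanging $E$ and $E'$ if necessary, we may assume that
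\begin{equation}\label{positive}
m(\varphi_d)\ge1\quad\text{for all such }d\,.
\end{equation}

Next choose a prime $r\notin S$ which splits completely in $\Q(E'[\varphi'])$. The groups $E(\F_r)$ and $E'(\F_r)$ have the same order, so $\varphi'E'(\F_r)$ has index $\ell$ in $E(\F_r)$. Fix a point $R=(x_0,y_0)\in E(\F_r)$ outside this subgroup. Since $\ell$ is odd, $R$ is not a $2$-torsion point, and so $y_0\ne0$.

Put $w=4\prod_{p\in S}p$, and let $F(X,Y)=Y^3f(X/Y)$.

\begin{Definition}
A pair of integers $(u,v)$ is \emph{admissible} if $v>0$, $F(u,w^2v)<0$, and
\[u\equiv v\equiv1\bmod w,\qquad u\equiv w^2x_0\bmod r,\qquad v\equiv1\bmod r\,.\]
We attach to it the negative integer $d=vF(u,w^2v)$.
\end{Definition}

\begin{Proposition}\label{dichotomy}
For every admissible pair we have $m(\varphi_d)\ge1$ and $E_d(\Q)\ne\varphi'_dE'_d(\Q)$. In particular, either $\Sha(E_d)[\ell]\ne0$ or $E_d$ has rank at least $3$.
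\end{Proposition}

\begin{proof}
We have $d\equiv1\bmod w$, so $d$ is a square in $\Q_p$ for all $p\in S$, and (\ref{positive}) applies. The point
\[P=\left(\frac{u}{w^2v},\ \frac1{w^3v^2}\right)\]
lies on $E_d$. Since $d\equiv w^6y_0^2\bmod r$, the number $d$ is the square of a unit in $\Z_r$. Over $\Q_r$, the map $(x,y)\mapsto(x,y\sqrt d)$ identifies $\varphi'_d$ with $\varphi'$. It takes $P$ to a point which reduces to $\pm R$. Hence $P\notin\varphi'_dE'_d(\Q_r)$. The last statement follows from Proposition \ref{key}.
\end{proof}

\section{The $2$-descent}\label{TwoDescent}

We identify $E[2]$ with $E_d[2]$, so that both $2$-Selmer groups are subgroups of $\HH^1(\Q,E[2])$. The following lemma is a simple case of the comparison in \cite[Section 3]{MR}. It does not require the normalization of Section \ref{Points}.

\begin{Lemma}\label{compare}
Let $d$ be a nonzero integer and let $T$ be a finite set of primes. Suppose that each prime $p\notin T$ satisfies one of the following:
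\begin{enumerate}
\item $d$ is a square in $\Q_p$;
\item $p\nmid2d$ and $E$ has good reduction at $p$;
\item $p$ is odd and $E(\Q_p)[2]=0$.
\end{enumerate}
Suppose also that $\Sel^{(2)}(E)\to\bigoplus_{p\in T}\HH^1(\Q_p,E[2])$ is injective. Then
\[\dim\Sel^{(2)}(E_d)\le\#(T\cap\{2\})+\sum_{p\in T}\dim E(\Q_p)[2]\,.\]
\end{Lemma}

\begin{proof}
The local conditions for $E$ and $E_d$ agree outside $T$. This is clear in case (1). In case (2) both are the unramified subgroup. In case (3) we have $\HH^1(\Q_p,E[2])=0$. At the real place $\HH^1(\R,E[2])=0$, because the discriminant is negative.

So a class in $\Sel^{(2)}(E_d)$ which is trivial at all $p\in T$ lies in $\Sel^{(2)}(E)$, and is therefore zero. Thus $\Sel^{(2)}(E_d)$ embeds in $\bigoplus_{p\in T}E_d(\Q_p)/2E_d(\Q_p)$, which has the stated dimension.
\end{proof}

We return to the situation of Section \ref{Points}.

\begin{Proposition}\label{criterion}
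Let $(u,v)$ be admissible. Suppose that $q=-F(u,w^2v)$ is prime, and that $f$ has no root modulo any prime dividing $v$. Then $E_d$ has rank one, $\Sha(E_d)[2]=0$ and $(\Z/\ell\Z)^2\subset\Sha(E_d)$.
\end{Proposition}

\begin{proof}
We have $d=-qv$ and $q\notin S$. Also $q\nmid v$, since otherwise $q\mid u$ and $q^3\mid F(u,w^2v)$.

Let $\Delta$ be the discriminant of $f$, and consider the Hilbert symbols $(d,\Delta)_p$. For $p\in S$ the symbol is trivial because $d$ is a square. For $p\mid v$ it is trivial because $f$ is irreducible modulo $p$, which makes $\Delta$ a square. At the other primes $p\ne q$ both entries are units, so it is trivial there too. At the real place it is $-1$. By the product formula, $\Delta$ is not a square modulo $q$. Hence $f$ has exactly one root modulo $q$, and $\dim E(\Q_q)[2]=1$.

Since $\Sel^{(2)}(E)=0$, Lemma \ref{compare} applies with $T=\{q\}$ and gives $\dim\Sel^{(2)}(E_d)\le1$. The result now follows from Propositions \ref{dichotomy} and \ref{key}.
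\end{proof}

\begin{Remark}
Corollary \ref{Cor} thus needs less than Bunyakovsky's conjecture: infinitely many primes $q$ as in Proposition \ref{criterion} would do. Heath-Brown and Moroz \cite{HBM} have shown that irreducible binary cubic forms take infinitely many prime values, subject to congruence conditions. The restriction on the prime factors of $v$ is what we are unable to impose.
\end{Remark}

\section{Examples}\label{Examples}

\subsection{Proof of Theorem \ref{Main}}
Normalize $\varphi$ as in Section \ref{Points}. Choose $u_0$ so that $(u_0,1)$ is admissible, and put
\[g(n)=-F(u_0-wrn,\,w^2)\,.\]
This cubic has leading coefficient $(wr)^3$. It is irreducible because $E(\Q)[2]=0$. Its values are congruent to $-1$ modulo $w$ and to $-w^6y_0^2$ modulo $r$. Any prime not dividing $wr$ is at least $5$, and $g$ has at most three roots modulo such a prime. So $g$ has no fixed prime divisor.

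Since $f$ has only one real root, the pair $(u_0-wrn,1)$ is admissible for every $n\ge0$. Proposition \ref{criterion} with $v=1$ completes the proof. \qed

\subsection{The primes $19$, $43$, $67$ and $163$}
The curves $A$ in Table \ref{curves} have discriminant $-\ell^3$ and complex multiplication by the integers of $\Q(\sqrt{-\ell})$. We take from the literature the fact that $\Sel^{(2)}(A)$ has order $2$ in each case \cite{Gross,Cremona}. The point $P_0$ in the table lies in $A(\Q)$.

\begin{Theorem}\label{explicit}
Let $\ell$, $A$, $\delta$ and $h$ be as in Table \ref{curves}. If $n\equiv-1\bmod2\ell$ is sufficiently large and $q=h(n)$ is prime, then $A_{-\ell\delta q}$ has rank one and its Shafarevich-Tate group contains $(\Z/\ell\Z)^2$.
\end{Theorem}

\begin{proof}
Write $A$ as $y^2=f(x)$ with $f(x)=4x^3+4ax+4b+1$. Put $E=A_{-\ell}$ and $d=\delta q$. We check the three hypotheses of Proposition \ref{key} for an isogeny $\varphi_d:E_d\to A_d$.

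\emph{The Selmer ratio.} Let $\Lambda$ be the N\'eron lattice of $A$. The curve $E$ has minimal discriminant $-\ell^9$ and N\'eron lattice $\Lambda/\sqrt{-\ell}$. The inclusion $\Lambda\subset\Lambda/\sqrt{-\ell}$ defines an isogeny $\varphi':A\to E$ of degree $\ell$ which preserves N\'eron differentials. It is defined over $\Q$, since its action on differentials is. Its dual $\varphi$ has $e=1$ in the notation of Lemma \ref{bound}, so $m(\varphi)\in\{0,1\}$. By Lemma \ref{parity}, $m(\varphi)$ is odd. Hence $m(\varphi_d)=m(\varphi)=1$.

\emph{The point.} Let $t=-n/(\delta\ell)$. Then $f(t)=-q/19^3$ if $\ell=19$, and $f(t)=-4q/(2\ell)^3$ otherwise. So $E_d=A_{-\ell\delta q}$ has a rational point $P$ with $x$-coordinate $t$. On $x$-coordinates, $\varphi'_d$ is given by a function $\rho\in\Q(x)$ which does not depend on $d$ and has $(\ell+1)/2\ge3$ distinct poles. By Siegel's theorem, only finitely many $s\in\Q$ satisfy $2\ell\rho(s)\in\Z$. Thus $P\notin\varphi'_dA_d(\Q)$ for large $n$.

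\emph{The $2$-Selmer group.} The groups $\Sel^{(2)}(E_d)$ and $\Sel^{(2)}(A_d)$ are isomorphic, and they have odd dimension by Lemma \ref{parity}. So it is enough to show that $\dim\Sel^{(2)}(A_d)\le2$. Modulo $\ell$, the prime $q$ is $-4$ or $-1$. It is therefore a nonresidue, as $\ell\equiv3\bmod8$. By quadratic reciprocity $-\ell^3$ is a nonresidue modulo $q$, whence $\dim A(\Q_q)[2]=1$.

Suppose $\ell=19$. Then $d=q\equiv1\bmod8$, and we apply Lemma \ref{compare} to $A$ with $T=\{19,q\}$. At $19$ the reduction has type III, with component group of order $2$. The point $P_0$ reduces to the singular point, so $P_0\notin2A(\Q_{19})$. This gives the required injectivity. The discriminant is not a square in $\Q_{19}$, so $\dim A(\Q_{19})[2]\le1$, and the lemma gives the bound $2$.

Suppose $\ell>19$. Then $d=2q$ is a square in $\Q_\ell$, and we take $T=\{2,q\}$. The Newton polygon of $f$ shows that $A(\Q_2)[2]=0$. So Lemma \ref{compare} again gives the bound $2$, provided that $P_0\notin2A(\Q_2)$.

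To see this, let $A^i\subset A(\Q_2)$ be the subgroup on which $\ord_2x\le-2i$, for $i=1,2$. The reduction $A(\F_2)$ has order $3$, and $2A^1\subset A^2$. Hence it suffices to check that $3P_0\notin A^2$. For $\ell=67$ this holds because $P_0\in A^1\setminus A^2$. For $\ell=43$ and $\ell=163$ one finds
\[x(2P_0)-x(P_0)=-2\quad\text{and}\quad x(2P_0)-x(P_0)=(6920/137)^2-2550\,,\]
respectively. Both numbers have valuation $1$ at $2$. On the model in Table \ref{curves}, the difference $y(2P_0)-y(P_0)$ is a $2$-adic unit, since $2P_0$ and $-P_0$ have the same reduction. So the line through $P_0$ and $2P_0$ has slope of valuation $-1$, and $\ord_2x(3P_0)=-2$ as required.
\end{proof}

In each case $h$ is irreducible and has no fixed prime divisor on the progression $n\equiv-1\bmod2\ell$. Indeed, its values there are prime to $2\ell$, and $h(0)$ is prime to $3$. Bunyakovsky's conjecture therefore predicts that Theorem \ref{explicit} applies to infinitely many $n$.

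\end{document}
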